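# On the Size of Path-Complete Lyapunov Functions: Exponential Separations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Path-Complete Lyapunov function for a switching system can always be rewritten as a common Lyapunov function. We ask what this rewriting costs, and show that the cost is exponential.

First, we count pieces. Complete graphs, co-complete graphs and max-of-quadratics conditions with $N$ pieces improve on a single quadratic by a factor at most $\sqrt N$. For general graphs the largest improvement is $2^{\Theta(N)}$. Even with two modes and at a fixed accuracy, a min-max of quadratics may need $2^{\Theta(N)}$ terms to match an $N$-node graph.

Second, we count the size of the whole certificate. We give systems with a quadratic Path-Complete certificate of polynomial size, for which min-of-quadratics, max-of-quadratics and sum-of-squares certificates all have exponential size. With linear pieces, the separation holds against every semidefinite representable invariant set.

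**Index Terms.** Switching systems, Path-Complete methods, common Lyapunov functions, conservativeness, lower bounds.

## I. Introduction

We consider discrete-time switching systems
$$x(t+1)=A_{\sigma(t)}x(t),\tag{1}$$
where the mode $\sigma(t)$ selects a matrix from $\mathcal A=\{A_1,\dots,A_M\}\subset\mathbb R^{n\times n}$.

Stability under arbitrary switching is usually certified in one of two ways. The first is to search for a *common Lyapunov function* (CLF) in a tractable class, such as quadratics, maxima of quadratics [3] or polynomials [4]. The second is to search for several functions tied together by inequalities. Ahmadi et al. [1] encode these inequalities in a labeled graph, and obtain the *Path-Complete Lyapunov functions* (PCLFs). With quadratic pieces, the search is a set of linear matrix inequalities (LMIs).

Philippe, Athanasopoulos, Angeli and Jungers [2] reduced the second approach to the first. The pieces of any PCLF combine into a CLF of the form
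$$W(x)=\min_{i}\ \max_{1\le j\le l_i}V_{ij}(x).\tag{2}$$
Their formula has one maximum for each state of an observer automaton, so it may be exponentially long. They also asked whether the bilinear matrix inequalities (BMIs) of [3], which search for a maximum of quadratics, are in general less conservative than PCLFs.

Later work compares given graphs through lifts [5], [6], or builds graphs adapted to a given system [7]. Ahmadi and Jungers [8] showed that the complexity of a CLF cannot be bounded in terms of the dimension, but their bounds are not relative to the size of a PCLF. To our knowledge, it has remained open whether general graphs can do anything that CLFs of comparable size cannot. We split this into two questions.

**Q1:** *How many terms are needed in (2) to match a PCLF with $N$ pieces?*

The answer is $2^{\Theta(N)}$ (Theorem III.3). This holds with two modes, with a free choice of the quadratics in (2), and when a constant loss in the decay rate is allowed. The exponential size of the observer construction is therefore unavoidable, and the question on BMIs has a negative answer.

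In contrast, complete graphs, co-complete graphs and BMIs are all matched, at any fixed accuracy and with a fixed number of modes, by De Bruijn graphs with polynomially many nodes (Proposition III.2). So general graphs can be exponentially more economical than all of these criteria.

**Q2:** *Does the advantage survive when the dimension of the system is counted as well?*

It does. In Section IV the system and its PCLF have size polynomial in a parameter $\nu$.

- With quadratic pieces, every min-of-quadratics or max-of-quadratics CLF needs $2^{\Omega(\nu)}$ pieces, and every polynomial CLF has degree at least $\nu$ (Theorem IV.1).
- Under a standard complexity assumption, there may be no efficiently computable CLF of any kind (Theorem IV.2).
- With linear pieces, every invariant convex set may need a semidefinite representation of size $2^{\Omega(\nu)}$ (Theorem IV.5).

All proofs use one mechanism. The switching sequence spells an assignment for an unsatisfiable set of constraints, and the graph guesses a violated constraint. A CLF has to account for all the constraints at once.

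Several ingredients are borrowed.

- Guessing a violation is the classical device behind the hardness of automata universality, a problem linked to path-completeness in [9].
- The hard function of Section III is a Tseitin contradiction [13] composed with an indexing gadget. It is a norm version of the rank method for monotone span programs [10], [11], which builds on pattern matrices [12].
- Reading a CLF as a separator of two sets is the idea of feasible interpolation [14].
- Section IV uses the discrepancy argument of [15] and a recent theorem on the matching polytope [19].

What is new is the construction that turns such objects into Lyapunov inequalities (Proposition III.6), and the separations that follow from it.

**Remark I.1.** The results are asymptotic, and no constant has been optimized.

## II. Preliminaries

We write $\langle M\rangle=\{1,\dots,M\}$, and allow modes to be indexed by any finite alphabet. For a word $w=w_1\dots w_k$ we put $A_w=A_{w_k}\cdots A_{w_1}$. The Euclidean norm is $|\cdot|$.

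**Definition II.1 (PCLF).** A graph $\mathcal G=(S,E)$ with $E\subseteq S\times S\times\langle M\rangle$ is *path-complete* if every finite word labels a path. It is *complete* (*co-complete*) if every node has an outgoing (incoming) edge with each label. A *PCLF with rate $\gamma$* for a path-complete graph is a family of positive definite functions $(V_s)_{s\in S}$ such that
$$V_d(A_\sigma x)\le\gamma^2V_s(x)\qquad\text{for all }(s,d,\sigma)\in E\text{ and }x\in\mathbb R^n .$$
Unless stated otherwise, the pieces $V_s$ are quadratic and the rate is $1$. We write $\gamma(\mathcal G,\mathcal A)$ for the infimum of the rates of quadratic PCLFs.

**Definition II.2 (CLF).** A *CLF with rate $\lambda$* is a continuous positive definite function $W$ with $W(\alpha x)=\alpha^2W(x)$ for real $\alpha$, and $W(A_\sigma x)\le\lambda^2W(x)$ for all $\sigma$ and $x$. A positive definite form $p$ of degree $2d$ is regarded as a CLF through $p^{1/d}$.

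A *min-max function of size $k$* is a function (2) with positive definite quadratics $V_{ij}$ and $\sum_il_i=k$. We write $\mu_k(\mathcal A)$ for the infimum of the rates of min-max CLFs of size at most $k$.

Thus $\mu_1$ is the bound given by a common quadratic function. A solution of the BMIs of [3] with $k$ pieces is a min-max CLF of size $k$.

**Theorem II.3 ([2, Corollary III.3 and Theorem III.8]).** *Let $V$ be a PCLF with rate $\gamma$ for a graph with $N$ nodes. If the graph is complete (co-complete), then $\min_sV_s$ ($\max_sV_s$) is a CLF with rate $\gamma$. In general, $\min_{Q}\max_{s\in Q}V_s$ is a CLF with rate $\gamma$, where $Q$ ranges over a suitable family of nonempty subsets of $S$.*

The last function has size at most $N2^{N-1}$.

The next lemma adapts the usual encoding of many matrices by two [17], so that the graph is carried along.

**Lemma II.4.** *Suppose that $\mathcal A$ has $M$ modes and a PCLF for a graph with $N$ nodes. Let $\lambda>1$, and define on $(\mathbb R^n)^M$*
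$$\hat A_1x=(0,x_1,\dots,x_{M-1}),\qquad \hat A_2x=\Big(\lambda^{-1}\sum_jA_jx_j,\,0,\dots,0\Big).$$
*This pair has a PCLF for a graph with $(M+1)N$ nodes. Every CLF of the pair with rate $\lambda$ restricts, on the first block, to a CLF of $\mathcal A$ with rate $\lambda^{M+1}$.*

*Proof.* The nodes are the pairs $(s,i)$ with $s\in S$ and $i\in\langle M+1\rangle$. An edge labeled 1 leads from $(s,i)$ to $(s,\min(i+1,M+1))$. An edge labeled 2 leads from $(s,i)$ to $(d,1)$ whenever $(s,d,i)\in E$ or $i=M+1$.

Every binary word is a prefix of a concatenation of blocks $1^{i-1}2$. A block with $i\le M$ follows an edge labeled $i$ of the old graph. A longer block leads from any $(s,1)$ to any $(d,1)$. So the new graph is path-complete.

Give $(s,i)$ the piece $V_s(x_i)+\Lambda\sum_{j\ne i}|x_j|^2$, omitting the first term if $i=M+1$. The inequalities with label 1 are immediate. Those with label 2 hold for large $\Lambda$, because
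$$V_d(y+z)\le\lambda^2V_d(y)+(1-\lambda^{-2})^{-1}V_d(z).$$
The last claim follows from $\lambda\hat A_2\hat A_1^{i-1}(x,0,\dots,0)=(A_ix,0,\dots,0)$. ∎

## III. Counting Pieces

### A. Main result

We start with what a short min-max function can achieve.

**Lemma III.1.** *If $\mathcal A$ has a min-max CLF of size $k$ and rate $\lambda$, then there is a positive definite quadratic $Q$ such that $Q(A_wx)\le k\lambda^{2|w|}Q(x)$ for all words $w$ and all $x$.*

*Proof.* Put $W_i=\max_jV_{ij}$ and $Q_i=l_i^{-1}\sum_jV_{ij}$, so that $Q_i\le W_i\le l_iQ_i$. Define
$$\|x\|=\min_{\sum x_i=x}\sum_i\sqrt{W_i(x_i)},\qquad Q(x)=\min_{\sum x_i=x}\sum_iQ_i(x_i).$$
The unit ball of $\|\cdot\|$ is the convex hull of $\{W\le1\}$. Hence $\|A_\sigma x\|\le\lambda\|x\|$. The function $Q$ is a positive definite quadratic, and $Q\le\|\cdot\|^2$. The Cauchy–Schwarz inequality gives $\|\cdot\|^2\le kQ$, and the claim follows. ∎

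Let $\mathcal D_\ell$ be the co-complete De Bruijn graph. Its nodes are the $M^\ell$ words of length $\ell$, and its edges are $(w_1\dots w_\ell,\ w_2\dots w_{\ell+1},\ w_1)$. The following bound is that of [1, Theorem 6.1], with the dimension replaced by the number of pieces.

**Proposition III.2.** *For all $\mathcal A$, $k$ and $\ell$, we have $\gamma(\mathcal D_\ell,\mathcal A)\le k^{1/(2\ell+2)}\mu_k(\mathcal A)$.*

*Proof.* Take $Q$ from Lemma III.1 and put $\theta=k^{1/(2\ell+2)}\lambda$. Then $Q(A_wx)\le\theta^{2\ell+2}Q(x)$ for $|w|=\ell+1$. Hence the functions
$$V_{w_1\dots w_\ell}(x)=\sum_{j=0}^\ell\theta^{-2j}Q(A_{w_1\dots w_j}x)$$
form a PCLF with rate $\theta$. ∎

For fixed $M$, a De Bruijn graph with $k^{O(1/\epsilon)}$ nodes therefore matches every min-max CLF of size $k$ within a factor $1+\epsilon$, on every system. Taking $\ell=0$ and using Theorem II.3, we also obtain
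$$\frac{\mu_1(\mathcal A)}{\gamma(\mathcal G,\mathcal A)}\le\begin{cases}\sqrt N&\text{if $\mathcal G$ is complete or co-complete,}\\ \sqrt{N2^{N-1}}&\text{in general.}\end{cases}\tag{3}$$

Our main result says that the exponential bounds in Theorem II.3 and in (3) are sharp, up to the constant in the exponent.

**Theorem III.3.** *There are constants $c,\delta>0$ such that the following hold for all large $N$.*

*a) Some pair of matrices $\mathcal A$ has a PCLF for a graph with at most $N$ nodes, while $\mu_k(\mathcal A)\ge1+\delta$ for all $k\le2^{cN}$.*

*b) Some finite set of matrices $\mathcal A$ has a PCLF for a graph with at most $N$ nodes, while $\mu_1(\mathcal A)\ge2^{cN}$.*

In a), dividing the matrices by $1+\delta/2$ gives an exponentially stable system that is certified with $N$ pieces. No complete graph, co-complete graph or BMI with at most $2^{cN}$ pieces certifies it.

The proof is given in Subsection III-C.

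### B. From contradictions to graphs

Fix a finite alphabet $\Sigma$ and an integer $T\ge2$.

**Definition III.4.** A *realization* of a function $F:\Sigma^T\to\mathbb R$ consists of finite-dimensional Euclidean spaces $X_0,\dots,X_T$ with $X_0=X_T=\mathbb R$, and of linear maps $B_{t,a}:X_{t-1}\to X_t$, such that
$$F(w)=B_{T,w_T}\cdots B_{1,w_1}.$$
Its *cost* is $\prod_t\max_a\|B_{t,a}\|$. We write $\|F\|_*$ for the infimum of the costs.

The *block system* of the realization acts on $X_0\oplus\dots\oplus X_T$. Its modes are the letters $a\in\Sigma$ and a marker $\#$:
$$A_ax=(0,B_{1,a}x_0,\dots,B_{T,a}x_{T-1}),\qquad A_\#x=(x_T,0,\dots,0).$$

With $e_0=(1,0,\dots,0)$, we have $A_{w\#}e_0=F(w)e_0$ for $w\in\Sigma^T$. Every $F$ has a realization, in which the state records the prefix read so far. The quantity $\|F\|_*$ is the completely bounded norm familiar from multilinear Schur multipliers. We only need the following facts.

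**Lemma III.5.**

*a) Suppose that $F_1,\dots,F_r$ have realizations whose costs sum to at most $\theta>0$. Then the functions $F_j/\theta$ have realizations whose direct sum consists of contractions. Here the first maps are stacked in a column, and the last maps in a row.*

*b) $\|F+F'\|_*\le\|F\|_*+\|F'\|_*$ and $\|FF'\|_*\le\|F\|_*\|F'\|_*$.*

*c) If $F(w)=\langle\phi(w_i),\psi(w_j)\rangle$ with $i<j$, then $\|F\|_*\le\max|\phi|\cdot\max|\psi|$.*

*Proof.* a) Let $\theta_j$ be the cost for $F_j$. If $\theta_j=0$, use zero maps. Otherwise, rescale each layer so that its largest norm is $1$, and then multiply the first and the last layers by $\sqrt{\theta_j/\theta}$.

b) The first inequality follows from a). For the second, take tensor products.

c) Create the vector $\phi(w_i)$ at step $i$, keep it unchanged, and pair it with $\psi(w_j)$ at step $j$. ∎

A *test* is a triple $\tau=(i,j,\mathcal V)$ with $1\le i<j\le T$ and $\mathcal V\subseteq\Sigma^2$. A word *violates* $\tau$ if $(w_i,w_j)\in\mathcal V$. A *contradiction* is a family of tests such that every word of length $T$ violates at least one of them. For example, the requirements $w_1\ne w_2$, $w_2\ne w_3$ and $w_1\ne w_3$ form a contradiction on a binary alphabet.

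**Proposition III.6.** *Consider a contradiction and a realization of a function $F$. Suppose that, for each test $\tau$, a function $F_\tau$ agrees with $F$ on the words that violate $\tau$. Suppose also that the tests split into $g$ groups such that, within each group, they look at distinct pairs of positions and*
$$\sum_\tau\|F_\tau\|_*<1 .$$
*Then the block system has a PCLF for a graph with $O(gT)$ nodes. The implied constant depends only on $|\Sigma|$.*

The realization of $F$ may have a very large cost. Only the functions $F_\tau$ need to be cheap.

*Proof.* **Step 1: the graph.** For each group we build a nondeterministic automaton. It has counter states $p_0,\dots,p_{T+1}$, waiting states $(\Theta,l)$ with $\Theta\subseteq\Sigma$ and $0\le l\le T-2$, and one more state $f$. On the letter $a$ it may move

- from $p_t$ to $p_{\min(t+1,T+1)}$;
- from $p_{i-1}$ to $(\{a':(a,a')\in\mathcal V\},\,j-i-1)$, for each test $(i,j,\mathcal V)$ of the group;
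- from $(\Theta,l)$ to $(\Theta,l-1)$, if $l\ge1$;
- from $(\Theta,0)$ to $f$, if $a\in\Theta$;
- from $f$ to $f$.

The initial state is $p_0$. The final states are $f$ and the $p_t$ with $t\ne T$. We glue the $g$ automata at $p_0$, which has no incoming transition.

Words of length different from $T$ are accepted by a counter. Words of length $T$ are accepted through a violated test. Conversely, an accepting path of length $T$ leaves the counter exactly once. The transition by which it leaves identifies a test, and the label of the path violates that test.

Now add an edge labeled $\#$ from each final state to $p_0$. For every word $w$ over $\Sigma$, the word $w\#$ then labels a cycle through $p_0$. So the resulting graph is path-complete.

**Step 2: contractions along the paths.** Choose $\theta\in(0,1)$ and realizations of the $F_\tau$ whose costs sum to at most $\theta$ in each group. Apply Lemma III.5 a) to each group.

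For a node $s\neq p_0$ and $0<t<T$, let $H_{t,s}$ be the $t$-th space of the direct sum for the group of $s$. Put $H_{t,p_0}=\{0\}$ for these $t$, and $H_{0,s}=H_{T,s}=\mathbb R$ for all $s$.

For a transition $e=(s,s',a)$, let $C_{t,e}:H_{t-1,s}\to H_{t,s'}$ be the map of the direct sum for step $t$ and letter $a$, with two exceptions.

- If $e$ leaves the counter through the test $\tau$, all summands other than $\tau$ are replaced by zero.
- If $s=p_0$ and $t>1$, the map is zero.

These maps are contractions. Along an accepting path $e_1\dots e_T$ with label $w$, only the summand of one violated test survives. Therefore
$$F(w)=\theta\,C_{T,e_T}\cdots C_{1,e_1}.\tag{4}$$

**Step 3: the pieces.** Let $R_{t,s}\subseteq X_t\oplus H_{t,s}$ be the subspace of pairs $(y,h)$ such that
$$B_{T,a_T}\cdots B_{t+1,a_{t+1}}y=\theta\,C_{T,e_T}\cdots C_{t+1,e_{t+1}}h$$
for every path $e_{t+1}\dots e_T$ of the automaton from $s$ to a final state, where $a_j$ is the label of $e_j$. These subspaces have three properties.

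1. $(1,1)\in R_{0,p_0}$, by (4).
2. If $e=(s,s',a)$ and $(y,h)\in R_{t-1,s}$, then $(B_{t,a}y,C_{t,e}h)\in R_{t,s'}$.
3. If $s$ is final, then $R_{T,s}=\{(\theta h,h):h\in\mathbb R\}$.

Take $\beta\ge1$ with $\beta\ge\|B_{t,a}\|^2$ for all $t$ and $a$. For $\Lambda,\epsilon>0$ and $x\in X_t$, define
$$V_{t,s}(x)=\min_{(y,h)\in R_{t,s}}\Big(|h|^2+\Lambda\beta^{T-t}|x-y|^2\Big)+\epsilon\beta^{T-t}|x|^2 .$$
This is a positive definite quadratic. By property 2,
$$V_{t,s'}(B_{t,a}x)\le V_{t-1,s}(x)\quad\text{for every transition }(s,s',a).\tag{5}$$
By properties 1 and 3, for $s$ final,
$$V_{0,p_0}(x)\le(1+\epsilon\beta^T)x^2,\qquad V_{T,s}(x)\ge\frac{x^2}{\theta^2+1/\Lambda}.$$
Since $\theta<1$, we can choose $\Lambda$ and $\epsilon$ so that $V_{0,p_0}\le V_{T,s}$ for all final $s$.

Put $V_s(x)=\sum_tV_{t,s}(x_t)$. Summing (5) over $t$ gives the inequalities for the letters of $\Sigma$. For the marker,
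$$V_{p_0}(A_\#x)=V_{0,p_0}(x_T)\le V_{T,s}(x_T)\le V_s(x).\qquad∎$$

### C. Proof of Theorem III.3

**The contradiction.** Let $\nu$ be large and even. By [16], there is a simple 3-regular graph on $\langle\nu\rangle$ in which every set $U$ with $|U|\le\nu/2$ has edge boundary $|\partial U|\ge|U|/6$. Let $\mathcal E$ be its set of edges. Put $\varepsilon_1=-1$, and $\varepsilon_v=1$ for $v>1$. Fix $b=2^{72}$.

Take $\Sigma=(\{\pm1\}^b\times\langle b\rangle)^3$ and $T=2\nu$. We read a word as follows.

- For $v\le\nu$, the letter $w_v$ assigns a sign vector $u_{v,e}\in\{\pm1\}^b$ to each of the three edges $e$ at $v$.
- The letter $w_{\nu+v}$ assigns an index $i_{v,e}\in\langle b\rangle$ to each of these edges.

The other components of the letters are ignored. Let $z_{v,e}$ be the entry of $u_{v,e}$ in position $i_{v,e}$. The tests require
$$u_{v,e}=u_{v',e}\ \text{ and }\ i_{v,e}=i_{v',e}\quad(e=\{v,v'\}\in\mathcal E),\qquad\prod_{e\ni v}z_{v,e}=\varepsilon_v\quad(v\in\langle\nu\rangle).$$
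These $4\nu$ tests look at distinct pairs of positions.

Call a word *consistent* if it passes all the edge tests, and let $\chi$ be the indicator of consistency. Put $z_e=z_{v,e}$, where $v$ is the smaller endpoint of $e$. For a consistent word, the product of the vertex equations reads $1=-1$. So the tests form a contradiction.

**The function.** Write $z_J=\prod_{e\in J}z_e$ and $\varepsilon_U=\prod_{v\in U}\varepsilon_v$. Define
$$F=\frac{\chi}{\Delta}\sum_{|U|\le\nu/2}\varepsilon_U\,z_{\mathcal E\setminus\partial U},\qquad\Delta=2\nu\,2^\nu\,b^{|\mathcal E|/2-\nu/24}.$$
Let $\mathcal A$ be the block system of any realization of $F$.

**A small PCLF.** If a word violates an edge test $\tau$, then $F=0$ on it. We take $F_\tau=0$ for these tests.

Suppose that a consistent word violates the test at $v$, so that $z_{\partial\{v\}}=-\varepsilon_v$. For $v\notin U$, the boundary of $U\cup\{v\}$ is the symmetric difference of $\partial U$ and $\partial\{v\}$. Hence the terms for $U$ and for $U\cup\{v\}$ cancel. Only the sets of size $\nu/2$ that avoid $v$ remain. So $F$ agrees with
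$$F_v=\frac{\chi}{\Delta}\sum_{|U|=\nu/2,\ v\notin U}\varepsilon_U\,z_{\mathcal E\setminus\partial U}$$
on all words that violate this test, consistent or not.

By Lemma III.5 c), each equality indicator has norm at most $1$, and $\|z_e\|_*\le\sqrt b$. Each monomial of $F_v$ has at most $|\mathcal E|-\nu/12$ factors. Lemma III.5 b) therefore gives
$$\|F_v\|_*\le\Delta^{-1}2^\nu b^{|\mathcal E|/2-\nu/24}=\frac1{2\nu}.$$
Proposition III.6 applies with a single group. It yields a PCLF for a graph $\mathcal G$ with $O(\nu)$ nodes.

**No good quadratic.** Let $Q$ be any positive definite quadratic. Let $\kappa_j$ be the largest operator norm, with respect to $Q$, of a product of $j$ modes. We claim that
$$\kappa_\nu\,\kappa_{\nu+1}\ge2^\nu.\tag{6}$$

Normalize $Q$ so that $Q(e_0)=1$, and use coordinates in which $Q$ is Euclidean. Each $u=(u_e)\in(\{\pm1\}^b)^{\mathcal E}$ determines a consistent first half of a word. Each $i=(i_e)\in\langle b\rangle^{\mathcal E}$ determines a consistent second half. In both cases we fix the ignored components arbitrarily.

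Put $x_u=A_ue_0$, and define $y_i$ by $A_{i\#}x=\langle y_i,x\rangle e_0$. Then
$$F(u,i)=\langle y_i,x_u\rangle,\qquad|x_u|\le\kappa_\nu,\qquad|y_i|\le\kappa_{\nu+1}.$$

Draw $u$ and $i$ uniformly and independently. The $z_e$ are then independent uniform signs. Since $\partial U\ne\emptyset$ for $0<|U|\le\nu/2$, we have $\mathbb E[Fz_{\mathcal E}]=1/\Delta$.

On the other hand, the functions $u\mapsto z_{\mathcal E}(u,i)$ are orthonormal as $i$ varies. Hence
$$\mathbb E[Fz_{\mathcal E}]\le\kappa_\nu\Big(\mathbb E_u\big|\mathbb E_i\,z_{\mathcal E}(u,i)\,y_i\big|^2\Big)^{1/2}\le\kappa_\nu\,\kappa_{\nu+1}\,b^{-|\mathcal E|/2}.$$
Comparing the two gives
$$\kappa_\nu\kappa_{\nu+1}\ge\frac{b^{\nu/24}}{2\nu2^\nu}=\frac{4^\nu}{2\nu}\ge2^\nu ,$$
which is (6).

**Proof of a).** By (6) and Lemma III.1, a min-max CLF of $\mathcal A$ with size $k$ and rate $\lambda$ satisfies $k\lambda^{2\nu+1}\ge2^\nu$. If $k\le2^{\nu/4}$, this forces $\lambda\ge2^{1/4}$.

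The number of modes $M=|\Sigma|+1$ is an absolute constant. Choose $\delta>0$ with $(1+\delta)^{M+1}<2^{1/4}$, and apply Lemma II.4 with $\lambda=1+\delta$. The resulting pair has a PCLF on $O(\nu)$ nodes. It has no min-max CLF of size at most $2^{\nu/4}$ and rate $1+\delta$. Taking $\nu$ proportional to $N$ proves a).

**Proof of b).** Take as new modes all the products $A_w$ with $1\le|w|\le\nu+1$. Keep the nodes of $\mathcal G$, and draw an edge $(s,d,w)$ whenever $w$ labels a path from $s$ to $d$. This graph is path-complete, and the same pieces form a PCLF for it. By (6), a common quadratic function with rate $\lambda$ has $\lambda^2\ge2^\nu$. ∎

**Remark III.7.** The dimension in Theorem III.3 is necessarily exponential in $N$. Indeed, a system with a PCLF satisfies $\gamma(\mathcal D_\ell,\mathcal A)\le n^{1/(2\ell+2)}$ by [1, Theorem 6.1]. Separations in polynomial dimension must therefore concern rates close to $1$. We turn to them next.

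## IV. Systems of Polynomial Dimension

### A. Comparison with classical common Lyapunov functions

**Theorem IV.1.** *There is $c>0$ such that, for all large $\nu$, some pair of rational matrices of dimension $O(\nu^2)$ has a PCLF for a graph with $O(\nu^2)$ nodes, while every CLF $W$ with rate $1+c\nu^{-2}$ satisfies the following.*

*a) If $W$ is a minimum or a maximum of $k$ positive semidefinite quadratics, then $k\ge2^{c\nu}$.*

*b) If $W$ comes from a form of degree $2d$, then $2d\ge\nu$.*

Part a) covers all complete graphs, all co-complete graphs, the BMIs of [3], and invariant symmetric polytopes described by their facets. Part b) covers the sum-of-squares hierarchy of [4], whose programs then have exponential size. The LMIs of the PCLF have polynomial size.

For CLFs of arbitrary form we obtain a conditional statement.

**Theorem IV.2.** *Suppose that $\mathrm{NP}\cap\mathrm{coNP}\not\subseteq\mathrm{P/poly}$. Then there are a polynomial $\pi$, pairs of rational matrices $\mathcal A_\nu$ and graphs $\mathcal G_\nu$, constructible in time polynomial in $\nu$, with the following properties. Each $\mathcal A_\nu$ has a PCLF for $\mathcal G_\nu$. No sequence of CLFs of the $\mathcal A_\nu$ with rate $1+1/\pi(\nu)$ can be evaluated within relative error $1/\pi(\nu)$ by circuits of polynomial size.*

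Both theorems follow from one lemma, which says that a CLF may be forced to compute a prescribed Boolean function.

**Lemma IV.3.** *Let $L\subseteq\{0,1\}^m$. Let $\Phi_1$ and $\Phi_0$ be 3-CNF formulas, each with at most $s$ variables and clauses in total, such that*
$$\xi\in L\iff\exists y\ \Phi_1(\xi,y),\qquad\xi\notin L\iff\exists y\ \Phi_0(\xi,y).$$
*One can construct in polynomial time a pair of rational matrices of dimension $O(s^2)$, a graph with $O(s^2)$ nodes for which the pair has a PCLF, and an affine map $\xi\mapsto x(\xi)$, with the following property. For some $\epsilon=\Omega(s^{-2})$ and $\eta=\Omega(s^{-1})$, every CLF $W$ with rate $1+\epsilon$ satisfies, after multiplication by a positive constant,*
$$W(x(\xi))\le1\quad(\xi\in L),\qquad W(x(\xi))\ge1+\eta\quad(\xi\notin L).\tag{7}$$

*Proof.* Take $\Sigma=\langle7\rangle$. The first part of a word, of length $t_0$, describes an assignment for $\Phi_1$. It has one letter for each variable, whose parity is the value of the variable. It also has one letter for each clause, which names one of the at most seven satisfying assignments of that clause. The second part describes an assignment for $\Phi_0$ in the same way, with its own copy of $\xi$.

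The tests require that clause letters agree with variable letters, and that the two copies of $\xi$ agree. There are $r=O(s)$ tests, and $T=O(s)$. They form a contradiction, since no $\xi$ lies both inside and outside $L$.

Each test has the form $\phi_\tau(w_i)\psi_\tau(w_j)=1$, where $\phi_\tau$ and $\psi_\tau$ take values $\pm1$. Put
$$F(w)=\frac1{r-3/4}\sum_\tau\frac{1+\phi_\tau\psi_\tau}{2}.$$
We realize $F$ with $X_t=\mathbb R^{1+r}$ for $0<t<T$. The state holds the constant $1$ and, for each test, the product of those of its two signs that have been read. The last map outputs $F$.

Let $F_\tau$ be $F$ with the term $\tau$ removed. It agrees with $F$ on the words that violate $\tau$. By Lemma III.5,
$$\|F_\tau\|_*\le\frac{r-1}{r-3/4}<1.$$
Proposition III.6, with one group for each test, gives a PCLF on $O(s^2)$ nodes.

Let $x(\xi)\in X_{t_0}$ have the entry $(-1)^{\xi_l}$ for the test that compares the two copies of $\xi_l$, and the entry $1$ everywhere else. Let $W$ be a CLF of the block system with rate
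$$\lambda=1+\frac1{8r(T+1)},\qquad\text{so that}\quad\lambda^{T+1}\le1+\frac1{4r}.$$
Normalize it by $\lambda^{2t_0}W(e_0)=1$.

If $\xi\in L$, some first part passes all of its own tests and leads from $e_0$ to $x(\xi)$. Hence $W(x(\xi))\le1$.

If $\xi\notin L$, some second part has the copy $\xi$ and passes all of its own tests. Followed by $\#$, it leads from $x(\xi)$ to $\frac r{r-3/4}e_0$. Hence
$$W(x(\xi))\ge\lambda^{-2(T+1)}\Big(1+\frac3{4r}\Big)^2\ge\Big(\frac{4r+3}{4r+1}\Big)^2\ge1+\frac1{2r}.$$

This proves (7) with $\eta=1/(2r)$ for a system with eight modes. To pass to two modes, apply Lemma II.4 with the rate $1+\epsilon$, where $\epsilon=1/(144r(T+1))$. Then $(1+\epsilon)^9\le\lambda$, as required. ∎

*Proof of Theorem IV.2.* Take a language in $\mathrm{NP}\cap\mathrm{coNP}$ that has no circuits of polynomial size. Its words of length $\nu$ are described by formulas $\Phi_1,\Phi_0$ that can be constructed in polynomial time. Apply Lemma IV.3. By (7), evaluating $W(x(\xi))$ within relative error $\eta/4$ and comparing the result with a fixed threshold decides the language. ∎

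*Proof of Theorem IV.1.* Write $\xi=(\alpha,\beta,\zeta)$ with three blocks in $\{0,1\}^\nu$, and put
$$g(\xi)=(-1)^{\sum_l\alpha_l\beta_l\zeta_l},\qquad L=\{\xi:g(\xi)=1\}.$$
This function has circuits of size $O(\nu)$, so Lemma IV.3 applies with $s=O(\nu)$. Let $W$ satisfy (7).

b) Let $W=p^{1/d}$, and fix $\beta=\zeta=(1,\dots,1)$. Then $p(x(\xi))-1$ is a polynomial in $\alpha$ of degree at most $2d$. It is nonpositive at points of even weight and positive at points of odd weight. So it is not orthogonal to the parity function, and its degree is at least $\nu$.

a) We first show, by the argument of [15], that every real polynomial $f$ of degree at most two satisfies
$$\big|\mathbb E_\xi\,g(\xi)\,e^{\mathrm if(\xi)}\big|\le(7/8)^{\nu/2}.\tag{8}$$
Each monomial of $f$ misses one of the three blocks. So $e^{\mathrm if}=\phi_1(\beta,\zeta)\phi_2(\alpha,\zeta)\phi_3(\alpha,\beta)$, with factors of modulus one. By the Cauchy–Schwarz inequality, the square of the left side of (8) is at most
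$$\mathbb E_{\alpha,\beta}\big|\mathbb E_\zeta\,g\,\phi_1\phi_2\big|^2=\mathbb E_{\zeta,\zeta'}\,\mathbb E_{\alpha,\beta}\,(-1)^{\sum_{l:\,\zeta_l\ne\zeta'_l}\alpha_l\beta_l}\ \psi_{\zeta,\zeta'}(\alpha)\,\psi'_{\zeta,\zeta'}(\beta),$$
where $\psi$ and $\psi'$ have modulus one.

Suppose that $\zeta$ and $\zeta'$ differ in $j$ places. The sign matrix is then a tensor product of $j$ Hadamard matrices and $\nu-j$ all-ones matrices, all of order two. So the inner expectation has modulus at most $2^{-j/2}$. Averaging gives $((1+2^{-1/2})/2)^\nu\le(7/8)^\nu$, which proves (8).

Next, consider the convolution $h=\eta^{-1}\mathbf 1_{[-\eta,1]}*\mathbf 1_{[0,\eta]}$. It takes values in $[0,1]$, equals $1$ on $[0,1]$, and vanishes on $[1+\eta,\infty)$. By the Cauchy–Schwarz and Plancherel formulas,
$$h(t)=\int\hat h(\omega)e^{\mathrm i\omega t}\,d\omega\qquad\text{with}\qquad\int|\hat h|\le\sqrt{1+1/\eta}.$$
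By (8), both $\mathbb E[g\,h(f)]$ and $\mathbb E[g\,(1-h(f))]$ therefore have modulus at most
$$D=\big(1+\sqrt{1+1/\eta}\big)(7/8)^{\nu/2}.$$

Let $V_1,\dots,V_k$ be the pieces of $W$, and put $f_j(\xi)=V_j(x(\xi))\ge0$. These are polynomials of degree at most two.

- If $W=\min_jV_j$, then by (7) each $h(f_j)$ vanishes outside $L$, and $\sum_jh(f_j)\ge1$ on $L$. Hence $\Pr[\xi\in L]\le kD$.
- If $W=\max_jV_j$, then each $1-h(f_j)$ vanishes on $L$, and $\sum_j(1-h(f_j))\ge1$ outside $L$. Hence $\Pr[\xi\notin L]\le kD$.

Since $\mathbb Eg=(3/4)^\nu$, both probabilities are at least $1/8$. Since $1/\eta=O(\nu)$, we conclude that $k\ge2^{\Omega(\nu)}$. ∎

### B. Semidefinite representable invariant sets

A convex set has a *semidefinite lift of size $k$* if it equals $\{x:\exists y,\ \mathcal L(x,y)\succeq0\}$, where $\mathcal L$ is an affine map into the symmetric $k\times k$ matrices. For example, the convex hull of a sublevel set of a min-max function of size $k$ has a lift of size $O(kn)$.

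We now exclude all small lifts, using the pieces that are natural for positive systems:
$$V_s(x)=\Big(\sum_iv_s(i)|x_i|\Big)^2,\qquad v_s>0 .$$
We call these *linear pieces*. For nonnegative matrices, the inequality of an edge $(s,d,\sigma)$ reads $A_\sigma^\top v_d\le v_s$ entrywise. So a PCLF of this kind is found by linear programming.

We rely on the following result. For a vertex set $U$ of the complete graph $K_\nu$, let $\partial U$ be its edge boundary.

**Theorem IV.4 ([19, Theorem 1.1, with $\rho=1/2$]).** *There is $c_0>0$ such that the following holds for all large even $\nu$. Suppose that $Z_U$ and $Y_P$ are real positive semidefinite matrices of order $k$ with*
$$\operatorname{tr}(Z_UY_P)=|P\cap\partial U|-\tfrac12$$
*for all vertex sets $U$ of odd size and all perfect matchings $P$ of $K_\nu$. Then $k\ge2^{c_0\nu}$.*

**Theorem IV.5.** *For all large even $\nu$, there are three nonnegative rational matrices of dimension $O(\nu^4)$ with the following properties.*

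*a) They have a PCLF with linear pieces for a graph with $O(\nu^4)$ nodes.*

*b) Let $\lambda=1+1/(8\nu^4)$, and let $\mathcal C$ be a bounded convex neighborhood of the origin with $A_\sigma\mathcal C\subseteq\lambda\mathcal C$ for all $\sigma$. Then every semidefinite lift of $\mathcal C$ has size at least $2^{c_0\nu}-1$.*

*Proof.* **The system.** A binary word of length $T=\nu+\binom\nu2$ describes a vertex set $U$, followed by an edge set $P$. Consider the following $r=T+1\le\nu^2$ conditions:

- $|U|$ is odd;
- for each vertex, exactly one edge of $P$ contains it;
- for each pair $e$ of vertices, $e\notin P\cap\partial U$.

No word satisfies them all, because a perfect matching always has an edge leaving an odd set. Put $r'=r-3/4$, and let $F(w)$ be the number of satisfied conditions divided by $r'$.

Each condition $\tau$ is decided by a deterministic automaton with three states and time-dependent transitions. For $0<t<T$, let $X_t$ have the basis $e_{\tau,q}$, where $q$ is a state of the automaton $\tau$. We realize $F$ as follows.

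- The first map sends $1$ to the sum, over all $\tau$, of the basis vectors of the states reached after one letter.
- Each inner map sends $e_{\tau,q}$ to $e_{\tau,q'}$, where $q'$ is the next state.
- The last map sends $e_{\tau,q}$ to $1/r'$ if the run ends with $\tau$ satisfied, and to $0$ otherwise.

We take the block system of this realization.

**Proof of a).** Take the counter $p_0,\dots,p_{T+1}$ of Proposition III.6, with the same final states. For each condition $\tau$, attach to $p_0$ a branch with nodes $(\tau,t,q)$, $1\le t\le T$, that follows the automaton $\tau$. A node $(\tau,T,q)$ is final when $q$ signals that $\tau$ has failed. Every word is accepted. Adding edges labeled $\#$ from the final states to $p_0$ gives a path-complete graph.

Define vectors $v_{t,s}\in X_t$ backwards in $t$. Put $v_{T,s}=1$ if $s$ is final and $v_{T,s}=0$ otherwise. Then put
$$v_{t-1,s}=\max_{(s,s',a)}B_{t,a}^\top v_{t,s'},$$
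where the entrywise maximum runs over the transitions out of $s$ with $a\ne\#$, and is zero if there are none. Backward induction gives three facts for $0<t<T$:

- all entries of $v_{t,s}$ are at most $1/r'$;
- $v_{t,p_t}=0$;
- for $s=(\tau,t,q)$, the entry of $v_{t,s}$ at $e_{\tau,q}$ is zero.

Hence $v_{0,p_0}\le(r-1)/r'<1$.

Add $\epsilon r^{T-t}$ to every entry of $v_{t,s}$, and let $v_s$ be the concatenation over $t$. The columns of $B_{t,a}$ have sums at most $r$, so the inequalities for the letters still hold. Those for $\#$ hold as soon as $(r-1)/r'+\epsilon r^T\le1$.

**Proof of b).** Put $\theta=(r-1/2)/r'=1+1/(4r-3)$. We have $\lambda^{T+1}\le1+1/(4r)<\theta$. Choose $\eta>0$ with $(1+\eta)\lambda^{T+1}\le\theta$. Rescale $\mathcal C$ so that $e_0\in\mathcal C$ and $(1+\eta)e_0\notin\mathcal C$.

For an odd set $U$, the point $x_U=\lambda^{-\nu}A_Ue_0$ lies in $\mathcal C$. For a perfect matching $P$, write $A_{P\#}x=y_P(x)e_0$. Invariance gives $y_P\le(1+\eta)\lambda^{T+1-\nu}$ on $\mathcal C$. So the affine function $\varphi_P=\theta-\lambda^\nu y_P$ is nonnegative on $\mathcal C$. The word $(U,P)$ fails exactly $|P\cap\partial U|$ conditions. Hence
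$$\varphi_P(x_U)=\theta-F(U,P)=\frac{|P\cap\partial U|-1/2}{r'} .$$

We finish with the factorization argument of [18]. Let $\mathcal L$ be a lift of $\mathcal C$ of size $k$. Restrict $\mathcal L$ to the affine hull of its feasible set, and compress it to the span of the ranges of its feasible values. The LMI is then strictly feasible.

By semidefinite duality, there are $Y_P\succeq0$ and $\eta_P\ge0$ such that $\varphi_P(x)=\operatorname{tr}(Y_P\mathcal L(x,y))+\eta_P$ on this affine hull. Evaluate this identity at a feasible point above each $x_U$. After multiplication by $r'$, we obtain a factorization as in Theorem IV.4, of order at most $k+1$. ∎

### C. Discussion and extensions

Theorem IV.5 is the only result that uses the recent preprint [19]. For polyhedral lifts, the same proof works with the published bound of Braun and Pokutta [20, Theorem 3.1], which extends that of Rothvoss.

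Three questions remain open.

- We do not know whether Theorem IV.5 holds with quadratic pieces.
- We do not know whether Theorem IV.1 a) extends to general min-max functions. In polynomial dimension and with quadratic pieces, we exclude them only under the assumption of Theorem IV.2.
- The best constant $c$ in Theorem III.3 is unknown.

Our results compare classes of criteria. They give no algorithm for ordering two given graphs.

## V. Conclusions

A PCLF always defines a common Lyapunov function, but in general it does not define a small one. A min-max representation may need $2^{\Theta(N)}$ terms, and the gain of $N$ quadratic pieces over a single one may be $2^{\Theta(N)}$. For several standard classes of CLFs, an exponential gap persists when the size of the whole certificate is counted.

These results also show where the power of graphs lies. Complete graphs, co-complete graphs and max-of-quadratics conditions are all simulated by the De Bruijn hierarchy, with polynomial overhead at fixed accuracy. The exponential savings come from graphs that are neither complete nor co-complete. Whether such graphs can be found automatically for systems met in applications is a natural next question.
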